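\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\D}{\mathrm{D}}

\title{A short proof of cutoff for the systematic scan dynamics\\ of the mean-field ferromagnetic Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat-bath dynamics that sweeps the $n$ vertices of the mean-field $q$-state ferromagnetic Potts model in a fixed order. Blanca and Rafid recently proved that, for all $q\ge2$ and all inverse temperatures $\beta$ below the spinodal point $\beta_s$, this Markov chain has cutoff after $c(\beta,q)\log n$ scans with a window of constant size. Their proof combines a three-phase coupling with the analysis of several recursions.

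We give a short proof of their theorem, in the same parameter range and with the same constant. An exponential change of variables turns the drift of a single spin class into a linear inequality that holds on the whole state space. This one inequality gives the sharp rate of approach to equilibrium from every configuration, the concentration of the Gibbs distribution, and the mixing time lower bound. The upper bound then follows from a one-scan overlap estimate, without coupling trajectories.
\end{abstract}

\section{Introduction}

A Gibbs sampler draws from a high-dimensional distribution by repeatedly resampling one variable given all the others. The \emph{Glauber dynamics} picks that variable at random, while the \emph{systematic scan dynamics} cycles through the variables in a fixed order. The second rule is common in simulations, but it produces a non-reversible chain for which few sharp convergence results are available. This paper gives a simpler proof of one such result.

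Let $V=\{1,\dots,n\}$ with $n\ge 2$, let $Q=\{1,\dots,q\}$, and let $\Sigma_n=Q^V$. The \emph{mean-field ferromagnetic Potts model} at inverse temperature $\beta>0$ is the distribution on $\Sigma_n$ with
\[
\mu(\sigma)\propto\exp\Big\{\frac{\beta}{n}\sum_{\{u,v\}\subseteq V}\mathbf 1\big(\sigma(u)=\sigma(v)\big)\Big\}.
\]
A \emph{site update} at $v$ resamples $\sigma(v)$ from its conditional law under $\mu$ given the other spins. A step of the systematic scan dynamics, or \emph{scan}, performs site updates at $1,2,\dots,n$ in turn. Since $\mu$ is invariant under permutations of $V$, this covers every scan order. The transition matrix $P$ of a scan satisfies $\mu P=\mu$, and we set
\[
\Tmix(\varepsilon)=\min\Big\{k\ge0:\ \max_{\sigma\in\Sigma_n}\tv{P^k(\sigma,\cdot)-\mu}\le\varepsilon\Big\},
\qquad \Tmix=\Tmix(1/4).
\]
The chain has \emph{cutoff} if $\Tmix(\varepsilon)-\Tmix(1-\varepsilon)=o(\Tmix)$ for each fixed $\varepsilon\in(0,1)$.

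For the Glauber dynamics of this model, high-temperature cutoff was established in~\cite{LLP,DLP} for $q=2$ and by Cuff et al.~\cite{Cuff} for $q\ge3$. It holds up to the \emph{spinodal point} $\beta_s=\beta_s(q)\le q$, whose definition we recall in Section~\ref{sec:drift}. Blanca and Rafid~\cite{BR} proved the counterpart for the systematic scan. To state it, put $a=\beta/q\in(0,1)$ and let $b=b(\beta,q)$ be the unique positive solution of
\begin{equation}\label{eq:b}
a\int_0^1e^{br}\,dr=1,\qquad\text{or equivalently}\qquad \frac{\beta(1-e^{-b})}{qb}=e^{-b}.
\end{equation}

\begin{theorem}[Blanca and Rafid~\cite{BR}]\label{thm:main}
Let $q\ge2$, $0<\beta<\beta_s$ and $c(\beta,q)=1/(2b)$. For every $\varepsilon\in(0,1)$ there is a constant $\kappa(\varepsilon)$, independent of $n$, such that
\begin{equation}\label{eq:main}
c(\beta,q)\log n-\kappa(\varepsilon)\le\Tmix(\varepsilon)\le c(\beta,q)\log n+\kappa(\varepsilon).
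\end{equation}
In particular, the systematic scan dynamics has cutoff at $c(\beta,q)\log n$ with a window of constant size.
\end{theorem}

Inequality~\eqref{eq:main} is the precise form in which the statement $\Tmix=c(\beta,q)\log n+\Theta(1)$ is established in~\cite{BR}. The proof there begins with a burn-in phase, controlled by maximal martingale inequalities. It then analyzes separate recursions for the mean and the variance of the spin proportions, for the Hamming distance between two coupled copies, and for the lower bound. It also uses a concentration estimate for $\mu$ from~\cite{Cuff}. We replace these steps with one scalar linear recursion and an elementary contraction argument. Our only outside tool, beyond textbook probability, is the Bretagnolle--Huber inequality (Fact~\ref{fact:BH}). We do not optimize the dependence on $\varepsilon$, which the theorem leaves unspecified: our upper bound has $\kappa(\varepsilon)=e^{O(1/\varepsilon)}$ as $\varepsilon\to0$, and the coupling of~\cite{BR} is more economical in this respect.

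Several of our ingredients come from earlier work. The one-dimensional drift function is that of~\cite{Cuff}. From~\cite{BR} we take the idea of tracking spin counts on suffixes of the scan order, their splitting into drift and martingale parts, the constant $b$, and the use of the chain rule for relative entropy over one scan. The inequality in Lemma~\ref{lem:linear} is a one-sided version of Schr\"oder's classical equation for linearizing a map at a fixed point. Our deduction of the upper bound is a variant of the Doeblin--Harris argument; see~\cite{HM}. As far as we know, the use of a global one-sided linearization to obtain both bounds in~\eqref{eq:main} is new.

Among other results on scan dynamics, rapid mixing is known under Dobrushin-type conditions~\cite{DGJ} and, for bounded-degree systems, under approximate tensorization of entropy~\cite{BR2}. These bounds do not address cutoff. Jeon~\cite{Jeon} proved cutoff for a different, randomized variant of the scan in the mean-field Ising model. We are not aware of a proof of Theorem~\ref{thm:main} other than the one in~\cite{BR}.

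\subsection{Proof Sketch}

Fix $q\ge2$ and $0<\beta<\beta_s$. Let $\sigma_t$ be the configuration after $t$ site updates, so that $\sigma_{kn}$ has law $P^k(\sigma_0,\cdot)$. We write $x_+=\max\{x,0\}$, and $\|Z\|_{L^2}=(\E Z^2)^{1/2}$ for a random variable $Z$. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$ and let $\hat e=(1/q,\dots,1/q)$.

During a scan, the update at $v$ sees the starting configuration only through the spin counts on $\{v+1,\dots,n\}$. We therefore define, for $0\le v\le n$,
\[
s_v(\sigma)=\frac1n\sum_{w=v+1}^n\big(e_{\sigma(w)}-\hat e\big)\in\R^q,
\qquad\text{and}\qquad
\Psi(\sigma)=\sum_{v=1}^n\|s_v(\sigma)\|_2^2 .
\]
The coordinates of $s_v$, denoted $s_{v,i}$, sum to zero. Our first lemma says that these vectors decay like $e^{-bk}$ until they reach the scale $n^{-1/2}$, and that this rate is attained.

\begin{lem}\label{lem:fraction}
There are constants $C,\eta>0$, depending only on $\beta$ and $q$, such that the following hold for all integers $k\ge0$ and $0\le v\le n$.
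\begin{enumerate}[(i)]
\item For every $\sigma_0\in\Sigma_n$ we have $\E\|s_v(\sigma_{kn})\|_2^2\le C(e^{-2bk}+1/n)$. Moreover, $\E_\mu\|s_v\|_2^2\le C/n$.
\item If no vertex has spin $1$ in $\sigma_0$, then $\E\big[\big(s_{0,1}(\sigma_{kn})+\eta e^{-bk}\big)_+^2\big]\le C/n$.
\end{enumerate}
\end{lem}

We prove this in Section~\ref{sec:fraction}. The chance that an update selects a given spin is bounded by a nonlinear function of an average over the previous $n-1$ updates. After a convex change of variables this bound becomes linear, with the correct coefficient $a$, however far the chain is from equilibrium. Comparison with $Be^{-bt/n}$ then gives part~(i) for a positive $B$ and part~(ii) for a negative $B$.

Our second lemma, proved in Section~\ref{sec:overlap}, says that any two distributions under which $\Psi$ has bounded mean overlap after one scan.

\begin{lem}\label{lem:overlap}
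For any two probability distributions $\nu,\tilde\nu$ on $\Sigma_n$,
\[
\tv{\nu P-\tilde\nu P}\le1-\tfrac12\exp\big\{-\beta^2(\E_\nu\Psi+\E_{\tilde\nu}\Psi)\big\}.
\]
\end{lem}

The upper bound follows by applying this to the positive and negative parts of $P^k(\sigma_0,\cdot)-\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Fix $\sigma_0$. Let $\nu_k=P^k(\sigma_0,\cdot)$ and $d_k=\tv{\nu_k-\mu}$, and recall that $d_k$ is non-increasing. Let $k_0=\lceil(\log n)/(2b)\rceil$. By Lemma~\ref{lem:fraction}(i), $\E_\mu\Psi\le C$, and $\E_{\nu_k}\Psi\le2C$ for all $k\ge k_0$.

Suppose that $k\ge k_0$ and $d_k>\varepsilon$. The probability distributions
\[
\nu=(\nu_k-\mu)_+/d_k,\qquad \tilde\nu=(\mu-\nu_k)_+/d_k
\]
satisfy $\nu\le\nu_k/\varepsilon$ and $\tilde\nu\le\mu/\varepsilon$ pointwise. As $\Psi\ge0$, this gives $\E_\nu\Psi+\E_{\tilde\nu}\Psi\le3C/\varepsilon$. Since $\nu_{k+1}-\mu=d_k(\nu P-\tilde\nu P)$, Lemma~\ref{lem:overlap} yields
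\[
d_{k+1}\le(1-\delta)\,d_k,\qquad\text{where }\ \delta=\tfrac12e^{-3C\beta^2/\varepsilon}.
\]
Thus, from time $k_0$ on, the distance shrinks by a factor $1-\delta$ per scan for as long as it exceeds $\varepsilon$. Hence $\Tmix(\varepsilon)\le k_0+\lceil\delta^{-1}\log(1/\varepsilon)\rceil$, and $\delta$ does not depend on $n$.
\end{proof}

The lower bound is an application of Markov's inequality to Lemma~\ref{lem:fraction}; see Section~\ref{sec:lower}.

\section{Spin fraction analysis}\label{sec:fraction}

In this section we prove Lemma~\ref{lem:fraction}. We first linearize the drift, and then apply the result to the sequence of spins chosen by the dynamics.

\subsection{Drift analysis}\label{sec:drift}

The drift function of~\cite{Cuff,BR}, with both its argument and its value shifted by $1/q$, is
\[
G_\beta(x)=\frac{e^{\beta x}}{e^{\beta x}+(q-1)e^{-\beta x/(q-1)}}-\frac1q,\qquad x\in\R.
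\]
It is a smooth, strictly increasing function of $\beta x$, with $G_\beta(0)=0$, $G_\beta'(0)=\beta/q$ and $G_\beta<1-1/q$. In these coordinates the spinodal point is defined by
\[
\beta_s=\sup\big\{\beta>0:\ G_\beta(x)\ne x\ \text{ for all }x\in(0,1-1/q)\big\}.
\]
We use the assumption $\beta<\beta_s$ only through its two consequences
\begin{equation}\label{eq:subcritical}
a<1\qquad\text{and}\qquad G_\beta(x)<x_+\quad\text{for all }x\ne0.
\end{equation}
To check these, pick $\beta'>\beta$ in the set defining $\beta_s$. The function $G_{\beta'}(x)-x$ has no zero in $(0,1-1/q)$ and is negative for $x\ge1-1/q$, so it is negative for all $x>0$. Therefore $a<\beta'/q=G_{\beta'}'(0)\le1$, and $G_\beta(x)\le G_{\beta'}(x)<x$ for $x>0$. For $x<0$ we have $G_\beta(x)<0$.

The next lemma is the key step of the proof.

\begin{lem}\label{lem:linear}
There is $\lambda=\lambda(\beta,q)>0$ such that $\phi(x)=(e^{\lambda x}-1)/\lambda$ satisfies
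\[
\phi\big(G_\beta(x)\big)\le a\,\phi(x)\qquad\text{for all }x\in[-1,1].
\]
\end{lem}

\begin{proof}
The inequality is equivalent to $G_\beta(x)\le H_\lambda(x)$, where
\[
H_\lambda(x)=\frac1\lambda\log\big(1-a+ae^{\lambda x}\big).
\]
Note that $e^{H_\lambda(x)}$ is a weighted power mean of order $\lambda$ of the numbers $1$ and $e^x$. Hence $H_\lambda(x)$ is non-decreasing in $\lambda$.

The functions $H_\lambda$ and $G_\beta$ both have value $0$ and derivative $a$ at the origin, and $H_\lambda''(0)=\lambda a(1-a)$. Choose $\lambda_0>0$ with $\lambda_0a(1-a)>G_\beta''(0)$. Then $G_\beta\le H_{\lambda_0}$ on some interval $[-\rho,\rho]$ with $0<\rho<1$, and so $G_\beta\le H_\lambda$ on that same interval for all $\lambda\ge\lambda_0$.

On the compact set $\rho\le|x|\le1$, the continuous function $x_+-G_\beta(x)$ has a positive minimum by~\eqref{eq:subcritical}. Since $H_\lambda(x)\ge x_++\lambda^{-1}\log\min\{a,1-a\}$, we get $G_\beta\le H_\lambda$ on this set as well once $\lambda$ is large enough.
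\end{proof}

From now on we fix this $\lambda$. The function $\phi$ is increasing and convex, it is $e^\lambda$-Lipschitz on $[-1,1]$, and it satisfies $\phi(0)=0$ and $\phi(x)\ge x$.

\subsection{Combining the drift with the fluctuations}

For $t\ge1$, let $J_t$ be the spin chosen in the $t$-th site update, and for $-n<t\le0$ let $J_t=\sigma_0(n+t)$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the spins up to time $t$. At the $t$-th update, the other $n-1$ vertices carry the spins $J_{t-1},\dots,J_{t-n+1}$. Thus, given $\mathcal F_{t-1}$, the spin $J_t$ has law $g(S_t)$, where
\begin{equation}\label{eq:g}
S_t=\frac1n\sum_{j=1}^{n-1}\big(e_{J_{t-j}}-\hat e\big),
\qquad
g_i(h)=\frac{e^{\beta h_i}}{\sum_{\ell\in Q}e^{\beta h_\ell}}\quad(h\in\R^q,\ i\in Q).
\end{equation}

Fix a spin $i$ and let $X_t=\mathbf 1(J_t=i)-1/q$. Put $p_t=\E[X_t\mid\mathcal F_{t-1}]$ for $t\ge1$, and $p_t=X_t$ for $t\le0$. The coordinates of $S_t$ sum to zero, so Jensen's inequality gives $\sum_{\ell\ne i}e^{\beta S_{t,\ell}}\ge(q-1)e^{-\beta S_{t,i}/(q-1)}$. Consequently, for $t\ge1$,
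\begin{equation}\label{eq:drift}
p_t\le G_\beta(S_{t,i}),\qquad\text{where}\quad S_{t,i}=\frac1n\sum_{j=1}^{n-1}X_{t-j}.
\end{equation}
The variables $X_t-p_t$ are martingale differences bounded by $1$, so they are orthogonal in $L^2$. Hence, for any fixed set $I$ of at most $n$ times,
\begin{equation}\label{eq:noise}
\Big\|\frac1n\sum_{t\in I}(X_t-p_t)\Big\|_{L^2}\le\frac1{\sqrt n}.
\end{equation}

In the following comparison lemma, the constant $B$ may have either sign.

\begin{lem}\label{lem:compare}
Let $B\in\R$ and $z_t=Be^{-bt/n}$, and suppose that $\phi(X_t)\le z_t$ for $-n<t\le0$. Then there is $K=K(\beta,q,B)$ such that, for any fixed set $I$ of at most $n$ integer times larger than $-n$,
\[
\Big\|\Big(\frac1n\sum_{t\in I}(X_t-z_t)\Big)_+\Big\|_{L^2}\le\frac K{\sqrt n}.
\]
\end{lem}

\begin{proof}
For $t\ge1$, let $\bar p_t=\frac1n\sum_{j=1}^{n-1}p_{t-j}$ and $\xi_t=S_{t,i}-\bar p_t$. Both $S_{t,i}$ and $\bar p_t$ lie in $[-1,1]$, and $\|\xi_t\|_{L^2}\le1/\sqrt n$ by~\eqref{eq:noise}. From~\eqref{eq:drift} and Lemma~\ref{lem:linear} we obtain
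\begin{equation}\label{eq:linear}
\phi(p_t)\le a\,\phi(S_{t,i})\le a\,\phi(\bar p_t)+e^\lambda|\xi_t|
\le\frac an\sum_{j=1}^{n-1}\phi(p_{t-j})+e^\lambda|\xi_t|.
\end{equation}
The last step is Jensen's inequality for the $n$ points $0,p_{t-1},\dots,p_{t-n+1}$.

The sequence $z_t$ nearly solves the noiseless version of this recursion. Indeed, comparing the integral in~\eqref{eq:b} with its upper and lower Riemann sums gives $1-e^b/n\le\frac an\sum_{j=1}^{n-1}e^{bj/n}\le1$. Therefore, for $t\ge1$,
\begin{equation}\label{eq:riemann}
\frac an\sum_{j=1}^{n-1}z_{t-j}\le z_t+\frac{|B|e^b}{n}.
\end{equation}

Let $Z_t=(\phi(p_t)-z_t)_+$. By assumption $Z_t=0$ for $t\le0$. For $t\ge1$, \eqref{eq:linear} and~\eqref{eq:riemann} give
\[
Z_t\le\frac an\sum_{j=1}^{n-1}Z_{t-j}+e^\lambda|\xi_t|+\frac{|B|e^b}{n},
\qquad\text{so}\qquad
\|Z_t\|_{L^2}\le a\max_{1\le j<n}\|Z_{t-j}\|_{L^2}+\frac{e^\lambda+|B|e^b}{\sqrt n}.
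\]
By induction, $\|Z_t\|_{L^2}\le K_0/\sqrt n$ for all $t$, where $K_0=(e^\lambda+|B|e^b)/(1-a)$.

Finally, $p_t\le\phi(p_t)\le z_t+Z_t$, and so $X_t-z_t\le(X_t-p_t)+Z_t$. Summing over $I$ and using~\eqref{eq:noise} proves the lemma with $K=K_0+1$.
\end{proof}

It remains to choose $B$.

\begin{proof}[Proof of Lemma~\ref{lem:fraction}]
Let $I=\{(k-1)n+v+1,\dots,kn\}$. Then
\[
s_{v,i}(\sigma_{kn})=\frac1n\sum_{t\in I}X_t,
\qquad\text{and}\qquad
e^{-bk}\le e^{-bt/n}\le e^{b}e^{-bk}\quad\text{for }t\in I.
\]

For part~(i), take $B=\phi(1)>0$. For $t\le 0$ we have $\phi(X_t)\le B\le z_t$, so Lemma~\ref{lem:compare} applies to every $\sigma_0$ and every spin $i$. It gives
\[
\big\|\big(s_{v,i}(\sigma_{kn})\big)_+\big\|_{L^2}\le Be^be^{-bk}+K/\sqrt n.
\]
The coordinates of $s_v$ sum to zero, so $\|s_v\|_2\le\|s_v\|_1=2\sum_i(s_{v,i})_+$, and the first claim follows. For the second, average the first over $\sigma_0\sim\mu$, use $\mu P^k=\mu$, and let $k\to\infty$.

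For part~(ii), take $i=1$, $v=0$ and $B=e^{-b}\phi(-1/q)<0$. For $-n<t\le0$ we have $X_t=-1/q$, and so $\phi(X_t)=Be^b\le z_t$. Thus Lemma~\ref{lem:compare} applies again. Now $|I|=n$ and $z_t\le Be^{-bk}$ for $t\in I$. With $\eta=-B$ we get
\[
s_{0,1}(\sigma_{kn})+\eta e^{-bk}\le\frac1n\sum_{t\in I}(X_t-z_t),
\]
and the claim follows.
\end{proof}

\section{One-scan overlap}\label{sec:overlap}

In this section we prove Lemma~\ref{lem:overlap}. Let $\D(\pi\mid\tilde\pi)=\sum_x\pi(x)\log(\pi(x)/\tilde\pi(x))$ denote relative entropy. We use the following standard inequality, which, unlike Pinsker's, is informative whenever the relative entropy is finite.

\begin{fact}[Bretagnolle--Huber~\cite{BH}; see {\cite[Lemma 2.6]{Tsy}}]\label{fact:BH}
Any two probability distributions $\pi,\tilde\pi$ on a finite set satisfy $\tv{\pi-\tilde\pi}\le1-\frac12e^{-\D(\pi\mid\tilde\pi)}$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
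Let $L(h)=\log\sum_ie^{\beta h_i}$ for $h\in\R^q$. With $g$ as in~\eqref{eq:g}, we have $\nabla L=\beta g$ and $\nabla^2L=\beta^2(\operatorname{diag}(g)-gg^\top)\preceq\beta^2\,\mathrm{Id}$. By Taylor's theorem,
\begin{equation}\label{eq:site}
\D\big(g(h)\mid g(\tilde h)\big)=L(\tilde h)-L(h)-\nabla L(h)\cdot(\tilde h-h)\le\frac{\beta^2}2\|h-\tilde h\|_2^2.
\end{equation}
A scan started at $\sigma$ ends at $\tau$ with probability
\[
P(\sigma,\tau)=\prod_{v=1}^ng_{\tau(v)}\big(h_v(\tau)+s_v(\sigma)\big),
\qquad\text{where}\quad h_v(\tau)=\frac1n\sum_{w<v}\big(e_{\tau(w)}-\hat e\big).
\]
The vector $h_v(\tau)$ does not depend on $\sigma$. The chain rule for relative entropy and~\eqref{eq:site} therefore give
\begin{align*}
\D\big(P(\sigma,\cdot)\mid P(\tilde\sigma,\cdot)\big)
&=\sum_{v=1}^n\E_{\tau\sim P(\sigma,\cdot)}\,\D\Big(g\big(h_v(\tau)+s_v(\sigma)\big)\ \Big|\ g\big(h_v(\tau)+s_v(\tilde\sigma)\big)\Big)\\
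&\le\frac{\beta^2}2\sum_{v=1}^n\|s_v(\sigma)-s_v(\tilde\sigma)\|_2^2
\le\beta^2\big(\Psi(\sigma)+\Psi(\tilde\sigma)\big).
\end{align*}
Now draw $\sigma\sim\nu$ and $\tilde\sigma\sim\tilde\nu$ independently. By the convexity of total variation distance and Fact~\ref{fact:BH},
\[
\tv{\nu P-\tilde\nu P}\le\E\,\tv{P(\sigma,\cdot)-P(\tilde\sigma,\cdot)}
\le1-\tfrac12\,\E\,e^{-\beta^2(\Psi(\sigma)+\Psi(\tilde\sigma))}.
\]
Jensen's inequality completes the proof.
\end{proof}

\section{Lower Bound}\label{sec:lower}

As is usual for mean-field models~\cite{LLP,Cuff,BR}, we distinguish the chain from $\mu$ by its spin proportions. We start with spin $1$ absent and show that it remains underrepresented.

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound and cutoff)]
Let $\sigma_0$ assign spin $2$ to every vertex, and fix $k\ge0$. Put $r=\eta e^{-bk}/2$ and $A=\{\sigma:s_{0,1}(\sigma)\le-r\}$. On $A$ we have $\|s_0\|_2\ge r$, and off $A$ we have $s_{0,1}+\eta e^{-bk}>r$. By Markov's inequality and the two parts of Lemma~\ref{lem:fraction},
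\[
\mu(A)\le\frac C{nr^2}\qquad\text{and}\qquad\Pr[\sigma_{kn}\notin A]\le\frac C{nr^2}.
\]
Hence
\[
\tv{P^k(\sigma_0,\cdot)-\mu}\ge1-\frac{8C}{\eta^2}\cdot\frac{e^{2bk}}{n}.
\]
At $k=\Tmix(\varepsilon)$ the left-hand side is at most $\varepsilon$, and so
\[
\Tmix(\varepsilon)\ge\frac{\log n}{2b}-\frac1{2b}\log\frac{8C}{\eta^2(1-\varepsilon)}.
\]
Together with the upper bound, this proves~\eqref{eq:main}. It follows that $|\Tmix(\varepsilon)-\Tmix(1-\varepsilon)|\le\kappa(\varepsilon)+\kappa(1-\varepsilon)$ while $\Tmix\to\infty$, so the chain has cutoff with a window of constant size.
\end{proof}

\end{document}
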